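# From solitary states to superpolynomially many chaotic chimera attractors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that solitary states of globally coupled FitzHugh–Nagumo oscillators give rise to chimera states with extensive chaos, a scenario so far known from simulations. In a relaxation regime with weak coupling, we reduce the solitary oscillator to an explicit unimodal map and obtain period doubling and strange attractors. Any number $K\le cN$ of the $N$ oscillators can then stay outside the synchronized bulk. The resulting attractor has dimension close to $K$ and contains a hyperbolic set with exactly $K$ positive Lyapunov exponents. For suitable fixed parameters, the number of such attractors, counted up to permutations, grows faster than any power of $N$.

---

In a solitary state, one oscillator departs from an otherwise synchronized population [1]. In a chimera state, many do so and move incoherently [2,3]. Schülen, Gerdes, Wolfrum and Zakharova [4] connected the two for globally coupled FitzHugh–Nagumo (FHN) oscillators. Their numerical study, with up to 400 units, showed a solitary state turning chaotic by period doubling. It also showed coexisting chimeras with as many positive Lyapunov exponents as incoherent units. These states are labelled by that number alone, which gives at most of order $N$ attractors.

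The rigorous results on chaotic chimeras known to us concern weakly coupled populations of phase oscillators [5] and coupled maps [6,7]. Horseshoes and strange attractors have been established for relaxation oscillators under external forcing [8–10]. In a network, however, the forcing comes from the bulk, which must also remain stable.

In this letter, we prove a form of the scenario of [4] for the same equations and all large $N$, and we show that the multistability can be far richer. We first derive the return map of a solitary oscillator and analyze its chaotic regimes. We then pass to finite networks with estimates that are uniform in $N$. No simulations are used.

The network is
$$
\varepsilon\dot u_i=f(u_i)-v_i+\sigma_u(\tilde u-u_i)+\sigma_v(\tilde v-v_i),\qquad \dot v_i=u_i+a, \tag{1}
$$
where $f(u)=u-u^3/3$ and $\tilde u,\tilde v$ are averages over $i=1,\dots,N$. As in [4], a *probe* is an oscillator driven by the synchronous cycle without acting back on it. An *attractor* is a compact, invariant, asymptotically stable set. It need not be transitive.

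Fix $0<\beta<1$. We say that (1) has *$M$-band chimeras* if there are $c,\gamma>0$ with the following property. For every $N$ and every tuple $(K_1,\dots,K_M)$ of nonnegative integers whose sum satisfies $1\le K\le cN$, there is an attractor $\mathcal A$ such that:

- **(A)** On $\mathcal A$, $N-K$ oscillators coincide and the other $K$ never meet them. If all $K_j\le1$, these $K$ never meet each other either.
- **(B)** $\mathcal A$ contains a uniformly hyperbolic set with exactly $K$ positive Lyapunov exponents, all above $\gamma$. This set carries an ergodic measure of entropy at least $\gamma K$, for which almost surely no two of the $K$ oscillators synchronize.
- **(C)** The Hausdorff dimension satisfies $K+1\le\dim_H\mathcal A\le(1+\beta)K+1$.
- **(D)** Tuples that are not cyclic shifts of each other give disjoint attractors, even after relabelling the oscillators.

**Theorem.** *Each of the following occurs with $0.975<a<1$, arbitrarily small $\varepsilon>0$ and $\sigma_u<0<\sigma_v$, and a stable synchronous state.*

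1. *For each $M=2,4,8,\dots$, the network has $M$-band chimeras on an open set of parameters.*
2. *For fixed $\varepsilon,\sigma_u,\sigma_v$ and a set of $a$ of positive measure, the probe has a strange attractor with a Sinai–Ruelle–Bowen (SRB) measure and a positive Lyapunov exponent. For some $M$, the network has $M$-band chimeras built on this attractor.*
3. *For fixed $\varepsilon,\sigma_u,\sigma_v$ and a residual set of $a$ in an interval, the network has $M$-band chimeras for arbitrarily large $M$. The number of coexisting chimera attractors, up to permutations, then grows faster than every power of $N$.*

***Fold passage in the thermodynamic limit:*** Let $(U,V)$ be the limit cycle of a single unit, with period $T_\varepsilon$ and $U(0)=0<\dot U(0)$. The function $U$ has one maximum and one minimum per period. As $\varepsilon\to0$, the cycle tends to the singular cycle [11]. This follows the upper branch of the cubic from $u=2$ to $1$ in time $T_+$, jumps to $-2$, follows the lower branch to $-1$ in time $T_-$, and jumps back. We put
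$$
T=T_++T_-,\quad p=u+a,\quad r=1+\sigma_v,\quad d=\varepsilon^{1/3},\quad \sigma_u=-\lambda d^2,
$$
with $\lambda>0$ fixed. In the variable $w=v+\sigma_v(v-V)$, the probe and its linearization obey
$$
\varepsilon\dot u=f(u)-w+\sigma_u(U-u),\qquad \dot w=u+a+\sigma_v(u-U), \tag{2}
$$
$$
\varepsilon\dot\xi=A\xi-\eta,\qquad \dot\eta=r\xi,\qquad A=1-\sigma_u-u^2 . \tag{3}
$$
Along the solution $u=U$, Eq. (3) governs differences within the bulk. We keep $a$ in a compact subset of $[0.975,1)$ and take $\sigma_v$ so small that $\dot w$ stays away from zero on both branches.

**Lemma.** *(i) Consider a solution of (2) that starts near a branch, away from the fold. After a layer of duration $O(\varepsilon|\ln\varepsilon|)$, it follows the branch with $f(u)-w=O(d^2)$. It jumps at $w=\pm2/3+O(d^2)$, within a time $O(d^2)$.*

*(ii) Let $\varepsilon\to0$ with either $\sigma_v\to0$ or $u\equiv U$. In the limit, a stretch along a branch multiplies $\eta$ by $(p_{\rm end}/p_{\rm start})^r$. A jump multiplies $\eta$ by $1-3rS'/|p|$, where $p$ is taken at the fold and $S'$ is defined after Eq. (6). The errors are $o(1)|\eta|+O(\varepsilon|\xi|)$ in terms of the initial values. Away from folds and layers, $\xi$ is of the order of the initial value of $|\eta|+\varepsilon|\xi|$.*

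*Proof.* By the symmetry $(u,w,U,a)\to-(u,w,U,a)$, it suffices to treat the upper branch. Let $F=\varepsilon\dot u$ and $F_0=f(u)-w$. Then $F=F_0+O(d^2)$ and $\varepsilon\dot F_0=f'(u)F-\varepsilon\dot w$. For $u\ge1+d$ we have $f'(u)\le-2d$, so $F_0$ and $F$ become and remain $O(d^2)$.

Near the fold, set $u=1-dX$, $w=2/3+d^2Y$ and $t=t_0+d^2s$. This gives
$$
X_s=X^2-\tfrac13dX^3+Y+\lambda(U-u),\qquad Y_s=\dot w. \tag{4}
$$
The solution reaches $X=-1$ with $Y=O(1)$, and $Y$ grows at a positive rate. Hence $X$ reaches any large value $R$ after an $s$-time bounded independently of $R$.

From there until $u=-2+1/R$, we have $F=-(1-u)^2(u+2)/3+O(d^2)$, and the first term dominates. This stretch takes the time $\varepsilon\int du/|F|=O(d^2/R)+o(d^2)$. Along it,
$$
\int\frac{dt}{|F|}=O(R^{-3})+o(1),\qquad \int\frac{|\sigma_u\dot U|}{|F|}\,dt=O(R^{-2}), \tag{5}
$$
where the second bound uses the bounded variation of $U$. Afterwards $u$ relaxes to the lower branch at a rate of order $1/\varepsilon$. This proves (i).

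For (ii), pass to a subsequence along which $U(t_0+d^2s)$ has a limit $U_\infty(s)$. By (i), this limit is constant or a step. The solutions of (4) converge to a solution of
$$
X_s=X^2+Y+\lambda(U_\infty-1),\qquad Y_s=1+a, \tag{6}
$$
with $X\to-\infty$ and $X^2+Y$ bounded as $s\to-\infty$. If $u\equiv U$, the $\lambda$ term is absent. Given $Y(s)$, this solution is unique, since the difference of two would be unbounded in backward time. It blows up at a time $s_*$, and we define
$$
S'=-(1+a)\,\partial s_*/\partial Y,
$$
where the derivative refers to a constant shift of $Y$. In the absence of a step, shifting $Y$ shifts time, so $S'=1$.

*Along the branch.* In the initial layer, $A$ is negative and bounded away from zero, so $\eta$ changes by $O(\varepsilon|\xi|)+o(1)|\eta|$. Thereafter, while $u\ge1+Rd$, the quantity $\zeta=A\xi-\eta$ satisfies
$$
\varepsilon\dot\zeta=A\zeta+(\varepsilon\dot A-\varepsilon r)(\zeta+\eta)/A .
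$$
Here $|A|\ge Rd$ and $\varepsilon\dot A=-2uF=O(d^2)$. Thus $\zeta=O(R^{-2})\sup|\eta|$ after a transient. We have $\dot\eta=r(\eta+\zeta)/A$, and $\int dt/|A|$ is bounded. So $\eta$ is multiplied by $\exp(r\int dt/A)+O(R^{-2})$. On the singular cycle $\dot p=p/(1-u^2)$, which gives the first factor.

*At the fold.* In the limit, $\eta$ is constant and $\Xi=-d\,\xi$ solves $\Xi_s=2X\Xi+\eta$. The previous step shows that $\Xi$ is bounded as $s\to-\infty$, so $\Xi=\eta\,\partial X/\partial Y$. Consider the time shift $\tau=\xi/\dot u=\Xi/X_s$. Since (6) is regular in $1/X$, the value of $\tau$ at $X=R$ tends to $\eta S'/(1+a)$ as $R\to\infty$.

*During the jump.* Equations (2) and (3) give
$$
\dot\tau=[\tau(\dot w-\sigma_u\dot U)-\eta]/F,\qquad \dot\eta=r\tau\dot u .
$$
By (5), $\tau$ is constant up to $O(R^{-2})$, so $\eta$ changes by $-3r\tau+O(1/R)$. The remaining $\varepsilon\xi=\tau F=O(1/R)$ contributes $O(1/R)$ during the landing. Letting $\varepsilon\to0$ and then $R\to\infty$ proves (ii). ∎

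The Lemma holds along every sequence of convergent parameters and initial data, so the limits below are uniform. For $u\equiv U$, it shows that the transversal Floquet multipliers of the bulk tend to $0$ and
$$
\mu_\perp=\Big(\frac{3r}{1+a}-1\Big)\Big(\frac{3r}{1-a}-1\Big)\Big(\frac{1-a^2}{4-a^2}\Big)^{r}.
$$
The function $\ln\mu_\perp$ is concave in $r\ge1$ and vanishes at $r=1$. Its slope there is
$$
\frac{12}{4-a^2}+\ln\frac{1-a^2}{4-a^2}<4+\ln0.017<0 .
$$
Hence synchrony is stable for fixed small $\sigma_v>0$ and sufficiently small $\varepsilon$.

***Return map of the solitary oscillator:*** We look for a probe whose downward jump coincides with the upward jump of the bulk. An early probe jumps on its own. A late probe is triggered by the bulk, in a repulsive version of fast threshold modulation [12], and its lag turns into a larger lead. This folds the return map.

Let $P$ map the probe state at $t_1=1/4$ to its state at $t_1+T_\varepsilon$. At $t_1$, the bulk is on the upper branch. The singular probe is on the lower branch $u=u_-(w)$, with $p=p_1<0$. We use the coordinates
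$$
x=\frac{w-w_0}{|p_1|\,\ell},\qquad y=u-u_-(w),\qquad \ell=\frac{d^2}{\sqrt{3\lambda}},
$$
with $w_0$ chosen below and $|y|\le y_0$ for a small fixed $y_0$.

**Proposition.** *There is $k\in(1.92,2)$ with the following property. Let $B$ and $I$ be compact intervals and let $\rho>0$. Then there are arbitrarily small $\varepsilon,-\sigma_u,\sigma_v>0$ and an interval of $a$ on which synchrony is stable, a continuous function $b(a)$ runs through $B$, and $P$ is $\rho$-close in $C^1(I\times[-y_0,y_0])$ to $(x,y)\mapsto(\Phi_{b(a)}(x),0)$. Here*
$$
\Phi_b(x)=\begin{cases}b+x,&x\le0,\\ b-kx+(1+k)\arctan x,&x\ge0.\end{cases} \tag{7}
$$

*Proof. The shape.* Let $\theta$ be the time at which $w$ reaches $2/3-Ld^2$ on the upper branch, with $L$ so large that this precedes the jump. As $\varepsilon,\sigma_v\to0$, the Lemma gives
$$
\frac{\partial\theta}{\partial w(t_1)}=-\frac{\eta(\theta)}{\dot w(\theta)\,\eta(t_1)}\to\frac1{|p_1|}.
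$$
Take $t_0=T_\varepsilon$ in (6), so that $U_\infty=-1$ for $s<0$ and $U_\infty=2$ for $s>0$. The time $\theta$ determines $Y(s)$. We can therefore choose $w_0$, continuously in $a$, so that without the step the limiting solution would blow up at $s=x/\sqrt{3\lambda}$.

Write the true blow-up time as $S_\lambda(x)/\sqrt{3\lambda}$. Then $S'=dS_\lambda/dx$, and $S_\lambda(x)=x$ for $x\le0$. For bounded $x>0$ and large $\lambda$, put $\psi=\sqrt{3\lambda}/X$ and $\hat s=\sqrt{3\lambda}\,s$. Since $Y-2\lambda=O(1)$ on the relevant interval,
$$
d\psi/d\hat s=-1-\big(\mathbf 1_{\hat s>0}+O(1/\lambda)\big)\psi^2,\qquad \psi(0)=x+O(1/\lambda).
$$
The error terms are also $O(1/\lambda)$ after differentiation in $x$. Thus $S_\lambda(x)\to\arctan x$ in $C^1$ as $\lambda\to\infty$.

The upward jump of the probe occurs near the time $T_-\in(T_+,T)$. The bulk is then in the interior of a branch, so $S'=1$ for this jump. Multiplying the five factors of the Lemma over one period gives, for the image $x'$ of $x$,
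$$
\frac{\partial x'}{\partial x}\to\frac{a-1}{p_1}\cdot\frac{a+2}{a-1}\cdot\frac{1+a}{2+a}\cdot\Big(1-\frac{3S_\lambda'}{1+a}\Big)\cdot\frac{p_1}{a-2}=-k+(1+k)S'_\lambda ,
$$
with $k=(1+a)/(2-a)$. The Lemma also gives $\partial x'/\partial y=O(\varepsilon/\ell)\to0$, and $y'\to0$ in $C^1$. Integration in $x$ yields (7), with $b$ defined as the $x$ coordinate of $P(0,0)$.

*The offset.* Let $\Theta=\int dw/p$ be the phase on the singular cycle. Along the branches, part (i) of the Lemma gives
$$
\dot\Theta=1+\sigma_v\frac{u-U}{u+a}+O(d).
$$
The jumps contribute $O(d^2)$, and $T_\varepsilon=T+O(d)$. Hence, as $\varepsilon,\sigma_v\to0$,
$$
\ell b\,(1+o(1))=-\sigma_v\big(G(a)+o(1)\big)+O(d),\qquad G(a)=\int_0^T\Big(1-\frac{p_b}{p_s}\Big)dt . \tag{8}
$$
Here $p_b$ and $p_s$ belong to singular cycles that jump up and down, respectively, at $t=0$. We show that $G$ changes sign.

Let $\delta=1-a$, and let $q(t)=|p|$ at time $t$ after landing on the lower branch. It decreases from $1+\delta$ to $\delta$ according to
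$$
\dot q=-\frac{q}{(q-\delta)(q+2-\delta)} .
$$
So $q$ is concave and $|\dot q|\ge1/3$. Moreover, $T_+=\int_1^2(u^2-1)(u+a)^{-1}du$ lies between $1/2$ and $0.51$.

On $(0,T_+)$ and $(T_-,T)$, the two oscillators are on opposite branches. Since $\int_0^{T_+}p_b\,dt=4/3$, these two intervals contribute at least $2T_++4/(3+3\delta)$ to $G$. Their contribution stays bounded as $\delta\to0$. The middle interval contributes $-J$, where
$$
J=\int_{T_+}^{T_-}\frac{q(t-T_+)-q(t)}{q(t)}\,dt .
$$
The numerator increases with $t$ and is at least $T_+/3$. As $\delta\to0$, the integral of $1/q$ diverges like $2\ln(1/\delta)$. Therefore $G\to-\infty$.

For $\delta=1/40$, the time from $q=0.33$ to $q=\delta$ is
$$
\tfrac12(0.33^2-\delta^2)+2(1-\delta)(0.33-\delta)-\delta(2-\delta)\ln13.2>0.52>T_+ .
$$
So the numerator of $J$ stays below $0.305$. Also,
$$
\int_0^{T_-}dt/q=1+1.95\ln41-79/41<6.32 .
$$
Hence $J<1.93$ and $G(0.975)>2.3-1.93>0$.

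The function $G$ is analytic. Indeed, on each of the three intervals, substituting the square root of the remaining fraction of the interval makes the integrand analytic in both variables. So $G$ changes sign at an isolated zero $a_*\in(0.975,1)$, and we set $k=k(a_*)$.

Now choose, in this order, $\lambda$ large, $a_-<a_*<a_+$ close together, $\sigma_v$ small and $\varepsilon$ small. By (8), the values $b(a_\pm)$ are large and have opposite signs. On a subinterval, $b(a)$ therefore stays in $B$ and runs from one end to the other. ∎

***Chaotic solitary states:*** For $B=[b_-,b_+]\subset(0,\infty)$, the map $\Phi_b$ sends $I=[-2b_+-2,\,b_++1]$ into its interior. Hence $I\times[-y_0,y_0]$ is a trapping rectangle for $P$. We say that $P$ has a *chaotic $M$-cycle* if this rectangle contains disjoint compact sets $Q_1,\dots,Q_M$, with $P(Q_j)\subset\operatorname{int}Q_{j+1}$ cyclically, on whose union $P$ has positive topological entropy.

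The map $\Phi_b$ is unimodal with its maximum at $x_c=k^{-1/2}$. Write $x_n=\Phi_b^n(x_c)$. At $b=(1+k)(x_c-\arctan x_c)$, the critical point is fixed. As $b\to\infty$, the ratios $x_1/b,\dots,x_5/b$ tend to
$$
1,\quad 1-k,\quad 2-k,\quad (k-1)^2,\quad 1-k(k-1)^2 .
$$
The kneading sequence then begins $RLRRL$ and exceeds the band-merging sequence $RLR^\infty$.

In a $C^1$ family of unimodal maps, every admissible kneading sequence between two attained ones is attained [13,14]. So $\Phi_b$ passes through superstable orbits of periods $1,2,4,\dots$. By the Proposition, any finite number of them persist as stable periodic solitary states.

For each $M=2^m\ge2$, there is likewise a value of $b$ at which the $m$-th period-doubling renormalization of $\Phi_b$ has a superstable orbit of period three. The convex hull of this orbit has $M$ disjoint images under $\Phi_b$. A slightly larger interval is mapped into its interior by $\Phi_b^M$.

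Period three implies that this interval contains two disjoint subintervals, each mapped over a neighborhood of both by some iterate [14]. For small $\rho$, the same iterate of $P$ maps every curve crossing one of the two corresponding rectangles to a curve crossing both. All binary itineraries therefore occur, and $P$ has a chaotic $M$-cycle.

To obtain strange attractors, we use a theorem of Takens [15]. Consider a real-analytic one-parameter family of planar diffeomorphisms with a saddle whose multipliers are positive and have a nonconstant ratio of logarithms. Suppose that compact arcs of its stable and unstable manifolds vary continuously and that neither ever contains an endpoint of the other. If the arcs are disjoint at one parameter and cross twice at another, then the family has a quadratic homoclinic tangency that unfolds generically. We apply this to $P^2$, which is analytic in $a$. Tangencies are used in a similar way for Hénon maps in [16] and for Rössler systems in [17].

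Let $x_*$ be the fixed point of $\Phi_b$, and let $b_2$ be the largest $b$ with $x_2=x_c$. At $b_2$ we have $x_3>x_*$. For large $b$ we have $x_3<x_*$, since $2-k<1/(1+k)$.

For $b>b_2$, let $\bar x>x_*$ be the preimage of $x_c$. On $[x_c,\bar x]$, the function $\Phi_b^2(x)-x$ passes from negative to positive values. The Schwarzian derivative of $\Phi_b$ has the sign of $-(1+2kx^2+3kx^4)$ for $x>0$. Hence $(\Phi_b^2)'$ rises from zero to a single maximum on this interval and returns to zero. It follows that $x_*$ is the only fixed point of $\Phi_b^2$ there and that it is repelling.

For small $\rho$, the map $P$ thus has a saddle near $(x_*,0)$, with a nearly vertical stable arc crossing the rectangle. Its unstable manifold contains a nearly horizontal arc over a short interval around $x_c$.

Restrict $b$ to a compact range above $b_2$ on which $x_3-x_*$ changes sign. On the short interval, $\Phi_b^3$ has a strict minimum at $x_c$, and its endpoint values exceed $x_3$ by at least some small $\alpha>0$. Choose $B$ so that $x_3-x_*$ runs from $\alpha/2$ to $-\alpha/2$ and stays between these values. The third image of the unstable arc then always ends to the right of the stable arc. It misses the stable arc at one end of $B$ and crosses it twice at the other.

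The unstable multiplier is close to $\Phi_b'(x_*)$, which is strictly monotone in $b$. By Liouville's formula, $\varepsilon\ln|\det DP|=\int A\,dt$ is close to the negative constant $-\oint(u^2-1)\,dt$, evaluated at $a_*$. The saddle is therefore dissipative, and the ratio of logarithms is not constant. Takens' theorem applies.

Such a tangency is accumulated by further generic tangencies of the same saddle [18, Ch. 3]. Resonances of bounded order occur only at isolated values of $a$, so we can choose a tangency at which Sternberg's linearization conditions hold. Near such a dissipative tangency, a set of parameters of positive measure has a strange attractor with an SRB measure and a positive Lyapunov exponent ([19] and [20, Theorem 9]). This attractor is trapped by a first-return map near the tangency and has positive entropy. Its trapping region and the images of that region therefore give a chaotic cycle.

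***Chimera states:*** We now show that a chaotic $M$-cycle of $P$ yields $M$-band chimeras. The method is related to the persistence of hyperbolicity in coupled map lattices [21]. We take $\rho$ so small that $3(5\rho)^\beta<1$.

Write (1) as $\dot z_j=H(z_j)+C(\tilde z-z_j)$, with $z_j=(u_j,v_j)$. Consider the invariant subspace where $N-K$ oscillators equal $z_0$. Let $\bar z$ be the mean of the other oscillators $z_1,\dots,z_K$, and put $\kappa=K/N$. Then
$$
\dot z_j=H(z_j)+C(z_0-z_j)+\kappa\,C(\bar z-z_0),\qquad j=0,\dots,K. \tag{9}
$$
Let $\Pi$ be the return map to the section $v_0=V(t_1)$, with coordinates $e=u_0-U(t_1)$ and $(x,y)$ for each of $z_1,\dots,z_K$. For $\kappa=0$ it is
$$
\Pi_0(e,z_1,\dots,z_K)=\big(h(e),P_e(z_1),\dots,P_e(z_K)\big).
$$
Here $P_0=P$ and $h(0)=0$. Also $|h'(0)|<\rho$, since the bulk cycle contracts exponentially in $1/\varepsilon$.

We use the maximum norm and the Euclidean norm given by $\Lambda^2\delta e^2+K^{-1}\sum_j|\delta z_j|^2$. Averaging is bounded in both, independently of $K$. Gronwall's inequality over one revolution gives
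$$
\Pi-\Pi_0=O(\kappa),\qquad D\Pi-D\Pi_0=O(\kappa). \tag{10}
$$
The first bound holds in the maximum norm and the second in both operator norms. The constants depend on the parameters and on $\Lambda$, but not on $K$ or $N$.

*Trapping.* Take $|e|\le e_0$ small and place $K_j$ oscillators in $Q_j$. The union of this set and its cyclic shifts is mapped into its interior by $\Pi_0$, with a margin independent of $K$. By (10), the same holds for $\Pi$ when $\kappa\le c$. Let $\mathcal A$ be the corresponding maximal invariant set of the flow.

In the full phase space, the difference of two bulk oscillators $i,j$ solves (3) with $u^2$ replaced by $(u_i^2+u_iu_j+u_j^2)/3$. This coefficient is close to $U^2$ over each revolution. In a norm adapted to the transversal monodromy, all these differences therefore shrink by a fixed factor per revolution. If $z_0$ denotes the bulk mean, they perturb (9) only quadratically. Hence $\mathcal A$ is an attractor of (1).

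The sets $Q_j$ are disjoint and lie away from the bulk. Oscillators that differ at one time differ at all times. This proves (A).

*Extensive chaos.* By Katok's theorem [22], a smooth surface diffeomorphism with positive entropy on a compact invariant set has a hyperbolic horseshoe arbitrarily near that set. So for some multiple $n$ of $M$, there is a hyperbolic set $\Gamma\subset\operatorname{int}Q_1$ on which $P^n$ is conjugate to the full shift on two symbols. Set $e=0$ and place $K_j$ oscillators in $P^{j-1}\Gamma$. On this product, $\Pi_0^n$ is the full shift on $2^K$ symbols.

Along any orbit $(Z_i)_{i\in\mathbb Z}$ of this product, consider the operator
$$
(\delta_i)\mapsto\big(\delta_{i+1}-D\Pi_0^n(Z_i)\,\delta_i\big)
$$
on bounded sequences. It is triangular, with one scalar contraction and $K$ hyperbolic planar blocks. Its inverse is therefore bounded in the maximum norm, uniformly in $K$ and in the orbit. The second derivatives of $\Pi_0^n$ are uniformly bounded as well.

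By (10) and the contraction principle, each such orbit is shadowed within $O(\kappa)$ by a unique orbit of $\Pi^n$, which depends continuously on it. Different symbol sequences of one oscillator separate by a fixed distance at some time. For small $c$, the shadowing is thus a conjugacy.

The exponential dichotomy also persists, with constants independent of $K$. It has exactly $K$ expanding directions, and the directions transversal to the subspace contract. The uniform Bernoulli measure has entropy $K\ln2$ per $n$ revolutions. Under this measure, two oscillators in the same band have independent symbols, so they almost surely separate infinitely often. This proves (B).

*Dimension.* The attractor contains the unstable manifolds of this hyperbolic set, which have dimension $K+1$ for the flow. For the upper bound, take $\Lambda$ large and then $e_0$ and $c$ small. By the Proposition and (10), $D\Pi$ is the sum of an operator of rank at most $K$ with norm at most $2$, and an operator of norm at most $5\rho$.

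The first $K$ singular values $s_i$ are therefore at most $3$, and the others are at most $5\rho$. By the Douady–Oesterlé theorem [23], a compact invariant set has dimension at most $j+\nu$, with $0\le\nu<1$, if $s_1\cdots s_j\,s_{j+1}^\nu<1$ on it. For $j+\nu=(1+\beta)K$, this product is at most $[3(5\rho)^\beta]^K<1$. Adding the flow direction proves (C).

*Random initial conditions.* In part 2 of the Theorem, we also obtain a finite-time statement about typical trajectories. Let $\chi>0$ be the exponent of the strange attractor per revolution. It is attained on a set of initial conditions of positive area. Start the bulk on its cycle and draw the $K$ other oscillators independently and uniformly from this set.

For any fixed large $n$, each block of $D\Pi_0^n$ has norm above $e^{(1-\beta/2)\chi n}$ with probability at least $1-\beta/2$. By (10), the singular values of $D\Pi^n$ differ from those of $D\Pi_0^n$ by $O(\kappa)$. Hoeffding's inequality then gives a constant $c_n>0$ such that the following holds for all $K\le c_nN$. With probability at least $1-e^{-\beta^2K/2}$, at least $(1-\beta)K$ Lyapunov exponents measured over $n$ revolutions exceed $(1-\beta)\chi$.

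***Coexisting chimera states with different dimensions:*** On $\mathcal A$, the bulk is the only cluster containing more than half of the oscillators. At successive passages through the section, the occupation numbers of $Q_1,\dots,Q_M$ run through the cyclic shifts of $(K_1,\dots,K_M)$. Relabelling does not affect these numbers, which proves (D). Counting attractors by such occupations goes back to work on attractor crowding and clustering [24,25]. Here it gives at least
$$
\frac1M\left[\binom{\lfloor cN\rfloor+M}{M}-1\right]\sim\frac{(cN)^M}{M\cdot M!} \tag{11}
$$
inequivalent attractors, with dimensions ranging from order one to order $N$.

Trapping, hyperbolic horseshoes, transversal stability and the derivative bounds all persist under small changes of the four parameters. This completes parts 1 and 2 of the Theorem.

For part 3, we return to the generic tangency. Arbitrarily near it there is an interval of $a$ in which generically unfolding quadratic tangencies of periodic saddles are dense [18,26,27]. All these saddles are dissipative, since $P$ contracts area in the rectangle.

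Near each of these tangencies, first-return maps with arbitrarily long return times can be rescaled to be arbitrarily close to the family $(x,y)\mapsto(y,\mu-y^2)$ [18,28]. Take $\mu$ at the superstable orbit of period three. The crossing argument used above then produces a chaotic cycle whose length is the return time.

For each $M_0$, the values of $a$ with a chaotic cycle of length at least $M_0$ thus form an open and dense subset of the interval. By Baire's theorem, a residual set of $a$ has chaotic cycles of unbounded length. At each such $a$, the bound (11) holds for arbitrarily large $M$, with $c$ depending on $M$. This proves part 3. ∎

***Conclusion and outlook:*** The route from solitary states to chimeras in the FHN network can be derived analytically. The jump of the bulk folds the return map of a solitary oscillator into the form (7). Each chaotic cycle of that oscillator can then be occupied by a macroscopic number of units. The occupation of the individual bands distinguishes attractors that share the same $K$, which raises their number from linear in $N$ to more than any power of $N$.

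The results have three limitations. First, they hold for small $\varepsilon$, weak repulsive activator coupling and $a$ near $a_*$, and they do not cover the values $a=0.5$, $\varepsilon=0.1$ simulated in [4]. Second, the constant $c$ is not explicit. Third, at finite $N$ we obtain $K$ positive asymptotic exponents on a hyperbolic subset of the attractor, while for random initial conditions we control only finite times. The attractors may contain stable periodic orbits, and they do at the superstable parameters used in part 1. Whether a set of initial conditions of positive volume keeps $K$ positive exponents forever remains open.

**References**

[1] Y. Maistrenko, B. Penkovsky, and M. Rosenblum, Phys. Rev. E **89**, 060901 (2014).

[2] Y. Kuramoto and D. Battogtokh, Nonlinear Phenom. Complex Syst. **5**, 380 (2002).

[3] D. M. Abrams and S. H. Strogatz, Phys. Rev. Lett. **93**, 174102 (2004).

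[4] L. Schülen, A. Gerdes, M. Wolfrum, and A. Zakharova, *Solitary routes to chimera states*, arXiv:2204.00385 (2022).

[5] C. Bick and P. Ashwin, Nonlinearity **29**, 1468 (2016).

[6] F. M. Sélley and M. Tanzi, arXiv:2110.05618.

[7] T. Caby and P. Guiraud, arXiv:2306.02188.

[8] M. Levi, Mem. Amer. Math. Soc. **32**, no. 244 (1981).

[9] J. Guckenheimer, M. Wechselberger, and L.-S. Young, Nonlinearity **19**, 701 (2006).

[10] R. Haiduc, Nonlinearity **22**, 213 (2009).

[11] E. F. Mishchenko and N. Kh. Rozov, *Differential Equations with Small Parameters and Relaxation Oscillations* (Plenum, 1980).

[12] D. Somers and N. Kopell, Biol. Cybern. **68**, 393 (1993).

[13] P. Collet and J.-P. Eckmann, *Iterated Maps on the Interval as Dynamical Systems* (Birkhäuser, 1980).

[14] W. de Melo and S. van Strien, *One-Dimensional Dynamics* (Springer, 1993).

[15] F. Takens, *Abundance of generic homoclinic tangencies in real-analytic families of diffeomorphisms*, Bol. Soc. Brasil. Mat. **22**, 191 (1992).

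[16] S. Kiriki, M.-C. Li, and T. Soma, arXiv:1007.1500.

[17] T. Caby, arXiv:2611.23279.

[18] J. Palis and F. Takens, *Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations* (Cambridge University Press, 1993).

[19] L. Mora and M. Viana, Acta Math. **171**, 1 (1993).

[20] Q. Wang and L.-S. Young, *Analysis of a class of strange attractors*, arXiv:math/9909012.

[21] L. A. Bunimovich and Ya. G. Sinai, Nonlinearity **1**, 491 (1988).

[22] A. Katok, Publ. Math. IHÉS **51**, 137 (1980).

[23] A. Douady and J. Oesterlé, C. R. Acad. Sci. Paris A **290**, 1135 (1980).

[24] K. Wiesenfeld and P. Hadley, Phys. Rev. Lett. **62**, 1335 (1989).

[25] K. Kaneko, Physica D **41**, 137 (1990).

[26] S. Newhouse, Publ. Math. IHÉS **50**, 101 (1979).

[27] C. Robinson, Commun. Math. Phys. **90**, 433 (1983).

[28] S. V. Gonchenko, L. P. Shilnikov, and D. V. Turaev, Nonlinearity **21**, 923 (2008).
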